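\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Orr-Sommerfeld eigenvalues for locally Couette laminar flows:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Orr-Sommerfeld operator with no-slip conditions, at large
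Reynolds number, for a laminar flow that attains its strict minimum at
one wall of a channel and has non-zero shear there. Almog and Helffer
recently proved that it has an eigenvalue which agrees, to leading
order, with the one found by Wasow for Couette flow. We give a short,
self-contained proof of their theorem. It consists of one weighted
estimate for the vorticity under Dirichlet conditions, followed by
Rouch\'e's theorem for a $2\times2$ determinant. The same argument
covers $C^2$ profiles and all of Wasow's eigenvalues, gives local
uniqueness, and improves the error term.
\end{abstract}

\section{Introduction}
\label{sec:1}

A viscous incompressible fluid in the channel $\R\times(-1,1)$, at
Reynolds number $R$, obeys the Navier-Stokes equations
\begin{equation}
\label{eq:NS}
\partial_t\mathbf v-R^{-1}\Delta\mathbf v+\mathbf v\cdot\nabla\mathbf v
=-\nabla p\,,\qquad \operatorname{div}\mathbf v=0\,,
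\end{equation}
with $\mathbf v$ prescribed on the walls. Linearize \eqref{eq:NS} at a
laminar flow $(U(x_2),0)$ and look for a perturbation with stream
function $\phi(x_2)e^{i\alpha x_1-\Lambda t}$. Writing $x=x_2$,
$\beta=\alpha R$ and $\Lambda=\alpha\lambda+\alpha^2/R$, one finds that
$\phi$ must be annihilated by the Orr-Sommerfeld operator
\begin{equation}
\label{eq:OS}
\B_{\lambda,\alpha,\beta}
=\Big(-\frac{d^2}{dx^2}+i\beta U-\beta\lambda\Big)
\Big(\frac{d^2}{dx^2}-\alpha^2\Big)-i\beta U''\,.
\end{equation}
As in \cite{AH26}, $\alpha$ and $\beta$ are treated as independent
parameters, and $\B^\D_{\lambda,\alpha,\beta}$ denotes the no-slip
realization, with domain
\[
\{\phi\in H^4(-1,1)\,|\,\phi(\pm1)=\phi'(\pm1)=0\}\,.
\]
We call $\lambda$ an \emph{eigenvalue} if
$\Ker\B^\D_{\lambda,\alpha,\beta}\neq\{0\}$. The real profile $U$ is
assumed to satisfy
\begin{equation}
\label{eq:U}
U'(-1)=1\,,\qquad U(x)>U(-1)\quad\text{for all }x\in(-1,1]\,.
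\end{equation}

Near the lower wall such a flow resembles Couette flow. The
corresponding model is the operator
$\LL^{(0)}_{0,\beta}=-d^2/dx^2+i\beta(1+x)$, acting on those
$u\in H^2(-1,\infty)$ for which $(1+x)u\in L^2$ and
$\int_{-1}^\infty u\,dx=0$. To describe its eigenvalues we recall
\cite[10.4.59, 10.4.61, 10.4.63]{AS} that the Airy functions satisfy, as
$|s|\to\infty$ with $|\arg s|\leq\pi/4$,
\begin{equation}
\label{eq:airy}
\Ai(s)\sim\frac{e^{-\frac23s^{3/2}}}{2\sqrt\pi\,s^{1/4}}\,,\qquad
\Ai'(s)\sim-s^{1/2}\Ai(s)\,,\qquad
\Bi(s)\sim\frac{e^{\frac23s^{3/2}}}{\sqrt\pi\,s^{1/4}}\,.
\end{equation}
Hence, for $z\in\C$, the solutions in $L^2(\R_+)$ of
\begin{equation}
\label{eq:model}
iu''+(t+z)u=0
\end{equation}
are the multiples of
\[
a_z(t)=e^{i\pi/6}\Ai\big(e^{i\pi/6}(t+z)\big)\,,
\]
and $|a_z(t)|\leq Ce^{-t}$ on $\R_+$, uniformly for bounded $z$.
Introduce the entire function
\begin{equation}
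\label{eq:A0}
A_0(z)=\int_0^\infty a_z(t)\,dt\,,\qquad\text{so that}\quad
A_0'(z)=-a_z(0)\,.
\end{equation}
The dilation $t=\beta^{1/3}(1+x)$ shows that $\beta\lambda$ is an
eigenvalue of $\LL^{(0)}_{0,\beta}$ if and only if
$A_0(i\beta^{1/3}\lambda)=0$. The zeroes of $A_0$ were studied by Wasow
\cite{Wa}. If $\beta\lambda_0(\beta)$ denotes the leftmost eigenvalue of
$\LL^{(0)}_{0,\beta}$, then
\begin{equation}
\label{eq:lambda0}
\lambda_0(\beta)=\beta^{-1/3}\lambda_0(1)\,,\qquad
A_0\big(i\lambda_0(1)\big)=0\,.
\end{equation}
Almog and Helffer proved the following result \cite[Theorem 1.1]{AH26}.

\begin{theorem}
\label{thm:AH}
Suppose that $U\in C^4([-1,1])$ satisfies \eqref{eq:U}, and fix
$\alpha_0>0$ and $\varepsilon>0$. There is $\beta_0>0$ such that,
whenever $\beta\geq\beta_0$ and $\alpha\in[0,\alpha_0]$, one has
$\Ker\B^\D_{\lambda,\alpha,\beta}\neq\{0\}$ for some $\lambda\in\C$ with
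\[
|\lambda-\lambda_0(\beta)-iU(-1)|\leq\beta^{-1/2+\varepsilon}\,.
\]
\end{theorem}

Our purpose is to give a simple proof of this theorem. The argument
yields a more precise statement.

\begin{theorem}
\label{thm:main}
Suppose that $U\in C^2([-1,1])$ satisfies \eqref{eq:U}. Fix
$\alpha_0>0$ and $\mu\in\C$ with $A_0(i\mu)=0$. There are positive $r$,
$C$ and $\beta_0$ such that, whenever $\beta\geq\beta_0$ and
$\alpha\in[0,\alpha_0]$, the disc
$|\lambda-\beta^{-1/3}\mu-iU(-1)|<r\beta^{-1/3}$ contains exactly one
$\lambda$ with $\Ker\B^\D_{\lambda,\alpha,\beta}\neq\{0\}$. This
$\lambda$ satisfies
\begin{equation}
\label{eq:rate}
|\lambda-\beta^{-1/3}\mu-iU(-1)|\leq C\beta^{-2/3}\log\beta\,.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:implies}
Theorem \ref{thm:AH} follows by taking $\mu=\lambda_0(1)$, in view of
\eqref{eq:lambda0}, since
$C\beta^{-2/3}\log\beta\leq\beta^{-1/2+\varepsilon}$ for large $\beta$.
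Our proof uses compactness, so it does not provide numerical values of
$C$ and $\beta_0$.
\end{remark}

For Couette flow the Orr-Sommerfeld equation can be solved in terms of
Airy functions, and its spectrum at large Reynolds number is studied in
\cite{Wa,DS,Sh}. Resolvent estimates in half-planes free of eigenvalues
are obtained, for Couette, monotone or symmetric flows, in
\cite{CLWZ,AH21,CWeZ,AH22,AH25}. Unstable eigenvalues for symmetric
flows are constructed in \cite{GGN}. For analytic profiles, J\'ez\'equel
and Wang \cite{JW} describe the inviscid limits of eigenvalues near
regular values of $U$, but exclude the boundary values $U(\pm1)$. To our
knowledge, the only earlier proof of Theorem \ref{thm:AH} is that of
\cite{AH26}.

That proof bounds $(\B^\D_{\lambda,\alpha,\beta})^{-1}$ on a small
circle around the expected eigenvalue, where the operator is nearly
singular. This requires resolvent estimates for Dirichlet and no-slip
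Schr\"odinger operators, an iterated cut-off argument near the wall, an
outer estimate, and a matching of the two regions. It also draws on
estimates from \cite{AH21,AH22}. We never invert the no-slip operator.
Instead we invert the same equation with Dirichlet conditions on the
vorticity, a problem which has no eigenvalue nearby. The required bound
(Proposition \ref{prop:key}) is then uniform in $\beta$, so it can be
proved by passing to the limit. Its weight, $U-U(-1)+\beta^{-1/3}$, is
chosen so that a single energy identity replaces all cut-offs and
matching. The bound turns two explicit boundary layers into exact
solutions, and the no-slip conditions become a scalar equation
$A_0(z)=\OO(\beta^{-1/3}\log\beta)$. Apart from textbook analysis, we
use only \eqref{eq:airy} and the fact that all zeroes of $\Ai$ are real
\cite[\S9.9(i)]{NIST}.

Several of the ideas are borrowed. The vorticity formulation with
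integral conditions goes back to Orr (see \cite{Sh}). Solving first with
Dirichlet conditions on the vorticity (Navier-slip conditions), and then
using two boundary layer correctors, is the scheme of Chen, Li, Wei and
Zhang \cite{CLWZ}. Chen, Wei and Zhang \cite{CWeZ} carried it out for
monotone flows with the help of a compactness method (see also
\cite{CWuZ}), and theirs is the work closest to ours in technique. These
papers use the scheme to prove stability. Obtaining eigenvalues as
zeroes of a perturbed dispersion relation is standard, see
\cite{GGN,LYZ}, and for $U=1+x$ the $2\times2$ determinant appears in
the heuristic discussion of \cite[Section 2]{AH26}.

In Section \ref{sec:2} we pass to the vorticity and write down one
quasimode for each wall. Section \ref{sec:3} contains two elementary
facts about the limiting equations. The weighted estimate is proved in
Section \ref{sec:4}, and Theorem \ref{thm:main} in Section \ref{sec:5}.

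\section{Quasimode construction}
\label{sec:2}

\subsection{The vorticity equation}

From now on the assumptions of Theorem \ref{thm:main} are in force. Set
\begin{equation}
\label{eq:scaling}
y=1+x\,,\quad V(y)=U(y-1)-U(-1)\,,\quad h=\beta^{-1/3}\,,\quad
\lambda=iU(-1)-ihz\,,
\end{equation}
and $z_0=i\mu$. Then $U+i\lambda=V+hz$ and
\begin{equation}
\label{eq:distance}
|\lambda-\beta^{-1/3}\mu-iU(-1)|=h\,|z-z_0|\,.
\end{equation}
We always take $|z-z_0|\leq1$, $\alpha\in[0,\alpha_0]$, and $h$ small.
All constants, and all $\OO(\cdot)$ and $o(1)$ terms as $h\to0$, are
uniform in $z$ and $\alpha$. We write $\|\cdot\|_p$ for the norm of
$L^p(0,2)$ and $\langle f,g\rangle=\int_0^2fg\,dy$, without complex
conjugation.

By \eqref{eq:U} and Taylor's formula,
\begin{equation}
\label{eq:V}
C^{-1}y\leq V(y)\leq Cy\,,\qquad |V(y)-y|\leq Cy^2
\qquad\text{on }[0,2]\,.
\end{equation}
In particular, the weight $\rho=V+h$ satisfies
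\begin{equation}
\label{eq:rho}
\|\rho^{-1/2}\|_2\leq C\,|\log h|^{1/2}\,.
\end{equation}

For $v\in L^2(0,2)$ let $\phi=Gv$ be the solution of
\[
\phi''-\alpha^2\phi=v\,,\qquad\phi(0)=\phi(2)=0\,.
\]
By the maximum principle, the kernel of $-G$ is non-negative and at most
its value for $\alpha=0$, which is $\frac12\min(y,t)(2-\max(y,t))$.
Therefore
\begin{equation}
\label{eq:G}
\|Gv\|_\infty\leq\min\big(\|yv\|_1\,,\|(2-y)v\|_1\big)\,.
\end{equation}
Let $\zeta_+(y)=\sinh(\alpha y)/\sinh(2\alpha)$, read as $y/2$ when
$\alpha=0$, and $\zeta_-(y)=\zeta_+(2-y)$. These functions take values
in $[0,1]$ and satisfy
\begin{equation}
\label{eq:zeta}
|\zeta_--1|+|\zeta_+|\leq Cy\,,\qquad
|\zeta_+-1|+|\zeta_-|\leq C(2-y)\,.
\end{equation}
Integration by parts gives $\langle\zeta_-,v\rangle=-\phi'(0)$ and
$\langle\zeta_+,v\rangle=\phi'(2)$. Finally, define
$T_z:H^2(0,2)\to L^2(0,2)$ by
\begin{equation}
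\label{eq:T}
T_zv=ih^3v''+(V+hz)v-V''Gv\,.
\end{equation}
Then $\B_{\lambda,\alpha,\beta}\,Gv=i\beta\,T_zv$, and $G$ is a
bijection from $H^2$ onto $H^4\cap H^1_0$. Consequently, $\lambda$ is an
eigenvalue if and only if there is a non-zero $v\in H^2(0,2)$ with
\begin{equation}
\label{eq:problem}
T_zv=0\,,\qquad\langle\zeta_-,v\rangle=\langle\zeta_+,v\rangle=0\,.
\end{equation}

\subsection{The two boundary layers}

To solve $T_zv=0$ approximately we drop the term $V''Gv$, and replace
$V$ by $y$ at the lower wall and by the positive constant $V(2)$ at the
upper wall. This leads to
\begin{equation}
\label{eq:psi}
\psi_-(y)=h^{-1}a_z(y/h)\,,\qquad
\psi_+(y)=\kappa\,e^{-\kappa(2-y)}\,,
\end{equation}
where $\kappa=e^{i\pi/4}h^{-3/2}(V(2)+hz)^{1/2}$, with the principal
square root. Both functions depend holomorphically on $z$, as elements
of $H^2(0,2)$.

\begin{lemma}
\label{lem:quasi}
For small $h$ we have
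\begin{equation}
\label{eq:residual}
\|\rho^{-1/2}T_z\psi_-\|_2\leq Ch\,|\log h|^{1/2}\,,\qquad
\|\rho^{-1/2}T_z\psi_+\|_2\leq Ch^{1/4}\,,
\end{equation}
and
\begin{equation}
\label{eq:moments}
\begin{bmatrix}
\langle\zeta_-,\psi_-\rangle&\langle\zeta_-,\psi_+\rangle\\
\langle\zeta_+,\psi_-\rangle&\langle\zeta_+,\psi_+\rangle
\end{bmatrix}
=\begin{bmatrix}A_0(z)&0\\0&1\end{bmatrix}+\OO(h)\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $a_z$ solves \eqref{eq:model} and $ih^3\kappa^2=-(V(2)+hz)$,
\[
T_z\psi_-=(V-y)\psi_--V''G\psi_-\,,\qquad
T_z\psi_+=(V-V(2))\psi_+-V''G\psi_+\,.
\]
The bound $|\psi_-(y)|\leq Ch^{-1}e^{-y/h}$ gives
\[
\|y\psi_-\|_1+\|y^2\psi_-\|_\infty\leq Ch\,,\qquad
\langle1,\psi_-\rangle=A_0(z)+\OO(e^{-2/h})\,.
\]
With \eqref{eq:zeta} this yields the first column of \eqref{eq:moments}.
With \eqref{eq:V} and \eqref{eq:G} it yields
$\|T_z\psi_-\|_\infty\leq Ch$, and the first bound in
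\eqref{eq:residual} follows from \eqref{eq:rho}.

Next, $C^{-1}h^{-3/2}\leq\Re\kappa\leq|\kappa|\leq Ch^{-3/2}$, so that
\[
\|(2-y)\psi_+\|_1\leq Ch^{3/2}\,,\quad
\|(2-y)\psi_+\|_2\leq Ch^{3/4}\,,\quad
\langle1,\psi_+\rangle=1-e^{-2\kappa}\,.
\]
With \eqref{eq:zeta} this yields the second column of
\eqref{eq:moments}. With \eqref{eq:G} and $|V-V(2)|\leq C(2-y)$ it
yields $\|T_z\psi_+\|_2\leq Ch^{3/4}$, and the second bound in
\eqref{eq:residual} follows from $\rho\geq h$.
\end{proof}

\section{Preliminaries}
\label{sec:3}

As $h\to0$, the equation $T_zv=0$ reduces to \eqref{eq:model} on the
scale $y=ht$, and to Rayleigh's equation for fixed $y>0$. We check here
that neither limit has a non-trivial solution under Dirichlet
conditions.

\subsection{Airy's equation}

The first lemma and its proof are essentially due to Wasow \cite{Wa};
see also \cite[Lemma 4.1]{AH26}.

\begin{lemma}
\label{lem:wasow}
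If $A_0(z_0)=0$, then $a_{z_0}(0)\neq0$.
\end{lemma}

\begin{proof}
Otherwise $s_0=e^{i\pi/6}z_0$ is a zero of $\Ai$, and hence real. Let
$\Psi(s)=\int_s^\infty\Ai(t)\,dt$ for $s\in\R$. Then $\Psi'(s_0)=0$.
Rotating the ray of integration, as \eqref{eq:airy} permits, we also get
$\Psi(s_0)=A_0(z_0)=0$. From $\Psi'''=s\Psi'$ we obtain
\[
\big(s\Psi^2+(\Psi')^2-2\Psi\Psi''\big)'=\Psi^2\,.
\]
The expression in parentheses vanishes at $s_0$ and at $+\infty$. Thus
$\int_{s_0}^\infty\Psi^2\,ds=0$, which is impossible.
\end{proof}

By Lemma \ref{lem:wasow} and \eqref{eq:A0}, we can fix $r\in(0,1)$ and
$c>0$ such that
\begin{equation}
\label{eq:K}
|a_z(0)|\geq c\quad\text{and}\quad|A_0(z)|\geq c\,|z-z_0|
\qquad\text{on }K=\{|z-z_0|\leq r\}\,.
\end{equation}

\subsection{Rayleigh's equation}

The second lemma rests on the classical substitution $\phi/V$, familiar
from \cite{Ho} and used also in \cite[Section 5.2]{AH26}.

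\begin{lemma}
\label{lem:rayleigh}
Let $\alpha\geq0$. If $\phi\in H^1_0(0,2)\cap H^2_{loc}(0,2)$ satisfies
$V(\phi''-\alpha^2\phi)=V''\phi$, then $\phi=0$.
\end{lemma}

\begin{proof}
Let $W=V\phi'-V'\phi=V^2(\phi/V)'$. Then $W'=\alpha^2V\phi$, so $W$ is
Lipschitz on $[0,2]$, and $V\phi'\to W(0)$ as $y\to0$. Since $V\leq Cy$
and $\phi'\in L^2$, we must have $W(0)=0$. Hence $W/V$ is bounded, by
\eqref{eq:V}, and $W\bar\phi/V$ tends to zero at both endpoints.
Integrating the identity
\[
\big(W\bar\phi/V\big)'=\alpha^2|\phi|^2+|W/V|^2
\]
we find $W=0$. Thus $\phi/V$ is constant, and equal to $\phi(2)/V(2)=0$.
\end{proof}

\section{A Dirichlet vorticity operator}
\label{sec:4}

Let $T_z^{\rm Dir}$ be the restriction of $T_z$ to
$H^2(0,2)\cap H^1_0(0,2)$. The following is the only resolvent estimate
we need.

\begin{proposition}
\label{prop:key}
There are positive $h_0$ and $C$ such that, for all $0<h\leq h_0$,
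$\alpha\in[0,\alpha_0]$, $z\in K$ and $w\in H^2(0,2)\cap H^1_0(0,2)$,
\begin{equation}
\label{eq:key}
\|\rho^{1/2}w\|_2\leq C\,\|\rho^{-1/2}T_zw\|_2\,.
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then there are $h_n\to0$, $\alpha_n\to\alpha$,
$z_n\to z\in K$ and $w_n\in H^2\cap H^1_0$ such that
\begin{equation}
\label{eq:contra}
\|\rho_n^{1/2}w_n\|_2=1\,,\qquad\|\rho_n^{-1/2}f_n\|_2\to0\,.
\end{equation}
Here $\rho_n=V+h_n$ and $f_n=T_{z_n}w_n$, the operators $T$ and $G$
being taken with parameters $h_n$ and $\alpha_n$. Put $\phi_n=Gw_n$ and
$g_n=f_n+V''\phi_n$, so that
\begin{equation}
\label{eq:wn}
ih_n^3w_n''+(V+h_nz_n)w_n=g_n\,.
\end{equation}
Multiply by $\bar w_n$, integrate, and take the real part. The first
term gives $-ih_n^3\|w_n'\|_2^2$ and drops out, leaving
\begin{equation}
\label{eq:energy}
1=\Re\langle g_n,\bar w_n\rangle+(1-\Re z_n)\,h_n\|w_n\|_2^2
\leq\|\rho_n^{-1/2}g_n\|_2+Ch_n\|w_n\|_2^2\,.
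\end{equation}
We reach a contradiction by showing that both terms on the right tend to
zero along a subsequence.

\medskip
\emph{Step 1 (outer limit): $\|\rho_n^{-1/2}g_n\|_2\to0$.}

Since $\phi_n(0)=0$, the Cauchy-Schwarz inequality and \eqref{eq:V} give
\begin{equation}
\label{eq:phin}
|\phi_n(y)|^2\leq y\,\|\phi_n'\|_2^2\leq CV(y)\,\|\phi_n'\|_2^2\,.
\end{equation}
Hence, by \eqref{eq:contra},
\[
\|\phi_n'\|_2^2+\alpha_n^2\|\phi_n\|_2^2=-\langle w_n,\bar\phi_n\rangle
\leq\|\rho_n^{-1/2}\phi_n\|_2\leq C\,\|\phi_n'\|_2\,,
\]
so $\phi_n$ is bounded in $H^1_0(0,2)$. For every $\delta\in(0,2)$,
$w_n$ is bounded in $L^2(\delta,2)$ by \eqref{eq:contra}, so $\phi_n$ is
also bounded in $H^2(\delta,2)$. Along a subsequence, $\phi_n$ therefore
converges uniformly to some $\phi\in H^1_0\cap H^2_{loc}$, and
$w_n\rightharpoonup\phi''-\alpha^2\phi$ weakly in each $L^2(\delta,2)$.
The terms $h_n^3w_n''$, $h_nz_nw_n$ and $f_n$ tend to zero as
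distributions on $(0,2)$, so \eqref{eq:wn} becomes
$V(\phi''-\alpha^2\phi)=V''\phi$ in the limit. By Lemma
\ref{lem:rayleigh}, $\phi=0$.

The functions $|\phi_n|^2/V$ thus tend to zero pointwise on $(0,2)$, and
they are uniformly bounded by \eqref{eq:phin}. Dominated convergence
gives $\|\rho_n^{-1/2}\phi_n\|_2\to0$. Together with \eqref{eq:contra},
this proves the claim.

\medskip
\emph{Step 2 (boundary layer limit): $h_n\|w_n\|_2^2\to0$.}

Let $u_n(t)=h_nw_n(h_nt)$ for $0\leq t\leq2/h_n$. Then $u_n(0)=0$ and,
by \eqref{eq:V} and \eqref{eq:contra},
\begin{equation}
\label{eq:tight}
\int_0^{2/h_n}(1+t)|u_n|^2\,dt=\int_0^2(h_n+y)|w_n|^2\,dy\leq C\,.
\end{equation}
Equation \eqref{eq:wn} reads
\begin{equation}
\label{eq:un}
iu_n''+\big(h_n^{-1}V(h_nt)+z_n\big)u_n=g_n(h_nt)\,.
\end{equation}
Fix $M>0$. By \eqref{eq:V}, $h_n^{-1}V(h_nt)\to t$ uniformly on $[0,M]$,
and $\rho_n\leq C(1+M)h_n$ on $[0,Mh_n]$. Step 1 then gives
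\[
\int_0^M|g_n(h_nt)|^2\,dt=\frac1{h_n}\int_0^{Mh_n}|g_n|^2\,dy
\leq C(1+M)\,\|\rho_n^{-1/2}g_n\|_2^2\to0\,.
\]
By \eqref{eq:tight} and \eqref{eq:un}, $u_n$ is therefore bounded in
$H^2(0,M)$ for each $M$. A diagonal subsequence converges, locally
uniformly on $[0,\infty)$, to a solution $u$ of \eqref{eq:model} with
$u(0)=0$. By \eqref{eq:tight}, $u\in L^2(\R_+)$, so $u$ is a multiple of
$a_z$. Since $a_z(0)\neq0$ by \eqref{eq:K}, we get $u=0$. Using
\eqref{eq:tight} once more,
\[
h_n\|w_n\|_2^2=\int_0^{2/h_n}|u_n|^2\,dt
\leq\int_0^M|u_n|^2\,dt+\frac CM\,.
\]
Letting $n\to\infty$ and then $M\to\infty$ proves the claim. The two
steps together contradict \eqref{eq:energy}.
\end{proof}

\begin{corollary}
\label{cor:inverse}
For small $h$, $\alpha\in[0,\alpha_0]$ and $z\in K$, the operator
$T_z^{\rm Dir}:H^2\cap H^1_0\to L^2$ is invertible. Its inverse is
holomorphic in $z$, and
\begin{equation}
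\label{eq:L1}
\|(T_z^{\rm Dir})^{-1}f\|_1\leq C\,|\log h|^{1/2}\,\|\rho^{-1/2}f\|_2\,.
\end{equation}
\end{corollary}

\begin{proof}
The operator is a compact perturbation of the isomorphism
$ih^3d^2/dy^2$, and it is injective by \eqref{eq:key}. Hence it is
invertible. It is affine in $z$, so its inverse is holomorphic. Finally,
\eqref{eq:L1} follows from
$\|w\|_1\leq\|\rho^{-1/2}\|_2\|\rho^{1/2}w\|_2$, \eqref{eq:rho} and
\eqref{eq:key}.
\end{proof}

\section{Existence of eigenvalues}
\label{sec:5}

It remains to correct the quasimodes and to impose the two integral
conditions in \eqref{eq:problem}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $h$ and $z\in K$ set
\[
v_\pm=\psi_\pm-(T_z^{\rm Dir})^{-1}T_z\psi_\pm\,.
\]
These functions are holomorphic in $z$, solve $T_zv_\pm=0$, and have the
same boundary values as $\psi_\pm$. By \eqref{eq:psi} and \eqref{eq:K},
$|\psi_-(0)\psi_+(2)|\geq c|\kappa|/h$, while $\psi_-(2)\psi_+(0)$ is
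exponentially small. The boundary values of $v_-$ and $v_+$ therefore
span $\C^2$. As $T_z^{\rm Dir}$ is injective, an element of $\Ker T_z$
is determined by its boundary values. Hence $(v_-,v_+)$ is a basis of
$\Ker T_z$.

It follows that \eqref{eq:problem} has a non-zero solution if and only
if the matrix
\[
\mathcal M(z)=
\begin{bmatrix}
\langle\zeta_-,v_-\rangle&\langle\zeta_-,v_+\rangle\\
\langle\zeta_+,v_-\rangle&\langle\zeta_+,v_+\rangle
\end{bmatrix}
\]
is singular. By \eqref{eq:residual} and \eqref{eq:L1},
\[
\|v_--\psi_-\|_1\leq Ch\,|\log h|\,,\qquad
\|v_+-\psi_+\|_1\leq Ch^{1/4}|\log h|^{1/2}\,.
\]
Since $|\zeta_\pm|\leq1$, we deduce from \eqref{eq:moments} that
\[
\mathcal M(z)=
\begin{bmatrix}
A_0(z)+\OO(h|\log h|)&o(1)\\
\OO(h|\log h|)&1+o(1)
\end{bmatrix}.
\]
For small $h$, the function
$F(z)=\det\mathcal M(z)/\langle\zeta_+,v_+\rangle$ is thus holomorphic,
vanishes exactly when $\lambda$ is an eigenvalue, and satisfies
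\[
|F(z)-A_0(z)|\leq C_1h\,|\log h|\qquad\text{on }K\,,
\]
with $C_1$ independent of $h$ and $\alpha$. By \eqref{eq:K}, we have
$|F-A_0|<|A_0|$ on every circle $|z-z_0|=s$ with
\[
2c^{-1}C_1h\,|\log h|\leq s<r\,,
\]
and the only zero of $A_0$ in $K$ is the simple zero $z_0$. By
Rouch\'e's theorem, $F$ has exactly one zero inside each of these
circles. For small $h$ it therefore has exactly one zero in $|z-z_0|<r$,
and this zero satisfies $|z-z_0|<2c^{-1}C_1h|\log h|$. In view of
\eqref{eq:distance} and $h=\beta^{-1/3}$, this proves Theorem
\ref{thm:main} and, by Remark \ref{rem:implies}, Theorem \ref{thm:AH}.
\end{proof}

\end{document}
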